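\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\OO}{\mathscr O}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\send}{\mathscr E\!nd}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vd}{vd}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Uniform Irreducibility Theorem}
\newtheorem*{thmB}{Flatness Theorem}
\theoremstyle{definition}
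\newtheorem{defn}[lem]{Definition}
\newtheorem{ques}[lem]{Question}
\numberwithin{equation}{section}

\title{Moduli of projective bundles on surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stack of stable $\PGL_n$-torsors with a given class in $H^2(X,\m_n)$ on a smooth projective surface $X$ is irreducible and normal once $c_2\geq Cn^2$, provided that $c_2$ satisfies a necessary congruence modulo $2n$. In particular it is then non-empty. The characteristic may divide $n$, the constant $C$ depends only on the degree of $X$, and the exponent $2$ is optimal. We also show that, as the class varies, these stacks form a flat family over the group scheme $R^2f_*\m_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lieblich's Irreducibility Theorem \cite{L09} concerns stable $\PGL_n$-torsors of class $\alpha\in H^2(X,\m_n)$ on a surface $X$. It says that if $n$ is invertible in the ground field, and $c_2$ exceeds a bound depending on $X$, $n$ and $\alpha$, then their moduli stack is irreducible or empty, and that it is non-empty for infinitely many $c_2$. In this paper we remove the hypothesis on $n$, decide when the stack is non-empty, and find the correct order of the bound.

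\begin{thmA}[Theorem \ref{T:main}]
For every $d$ there is a constant $C_d$ with the following property. Let $X$ be a smooth connected surface of degree $d$ in a projective space over an algebraically closed field of any characteristic. Let $n\geq2$ and $\alpha\in H^2_{\mathrm{fppf}}(X,\m_n)$.
\begin{enumerate}
\item All $\PGL_n$-torsors of class $\alpha$ have $c_2$ in a single residue class $\wp(\alpha)$ modulo $2n$.
\item For every $c\geq C_dn^2$ in this residue class, the stack of stable $\PGL_n$-torsors of class $\alpha$ with $c_2=c$ is non-empty, of finite type, irreducible, normal and lci, of dimension $c-(n^2-1)\chi(\OO_X)$.
\end{enumerate}
\end{thmA}

\noindent As in \cite{L09}, $c_2$ is the second Chern class of the associated Azumaya algebra, and a torsor is stable if all non-zero right ideals of smaller rank in that algebra have negative slope. The exponent cannot be lowered. In every characteristic there is a fixed surface on which the stack with $\alpha=0$ and $c_2=2n^2$ is reducible for all $n\geq12$ (Proposition \ref{P:sharp}).

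When the characteristic divides $n$, the class $\alpha$ itself has moduli. If $f$ is the structure morphism of $X$, the fppf sheaf $\mathbf H=R^2f_*\m_n$ is a group scheme of finite type \cite{BO}, which can be non-reduced or of positive dimension.

\begin{thmB}[Theorem \ref{T:flat}]
The function $\wp$ is locally constant on $\mathbf H$. For $c\geq C_dn^2$, the stack of all stable $\PGL_n$-torsors with $c_2=c$ is faithfully flat over the part of $\mathbf H$ where $\wp\equiv c$, and has exactly one irreducible component over each connected component of that part. These components have dimension $c-(n^2-1)\chi(\OO_X)+\dim\mathbf H$, and they are reduced if and only if $\mathbf H$ is smooth.
\end{thmB}

\noindent For example, take $n=p$ and a K3 surface in characteristic $p$. The completion of $\mathbf H$ at the origin is the $p$-torsion of the formal Brauer group \cite{Ar}. So the stack is nowhere reduced if the height is finite, and its dimension is one more than expected if the height is infinite.

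Section \ref{S:gen} collects estimates that are uniform in the rank, the Brauer class and the characteristic. Section \ref{S:higgs} contains the main step: the general member $E$ of a large family of twisted sheaves has only scalar maps $E\to E(m)$. The idea is to restrict the graded ring $\bigoplus_j\Hom(E,E(j))$ to a hyperplane section. Its image is close to being a Lie ideal, and we show that an approximate Lie ideal with a non-scalar element of low degree must be almost everything. This bounds $c_2$. In Section \ref{S:tw} we deduce the structure of the moduli of twisted sheaves, and in Section \ref{S:tors} we pass to torsors.

\subsection*{Historical remarks}

For ordinary sheaves on a complex surface, generic smoothness for large $c_2$ goes back to Donaldson \cite{Do}. Irreducibility in every rank is due to Gieseker and Li \cite{GL} and O'Grady \cite{OG}. Langer \cite{La06} treated ordinary sheaves in positive characteristic, and Lieblich \cite{L07,L09} treated twisted sheaves and torsors with $n$ invertible. In all these works the bound on $c_2/n^2$ is allowed to depend on $n$.

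Several of their ideas are used here. Bounding the tangent space of the locus where a Higgs field survives is Donaldson's method. Section \ref{S:bdry} is O'Grady's construction of boundary points, as explained in \cite[Chapter 9]{HL}. Joining components by adding singular points is the strategy of \cite{GL,OG}, and comparing two twisted bundles by an elementary transformation is taken from \cite{L07}. A Bogomolov inequality uniform in the rank was proved for ordinary sheaves in positive characteristic by Koseki \cite{Ko}. The commutator identity in Section \ref{S:bal} is familiar from Herstein's work on Lie ideals \cite{He}. Bragg and Lieblich \cite{BL} used stacks of Azumaya algebras to cover $R^2f_*\m_n$. Finally, our existence statement starts from the period-index theorem of de Jong \cite{dJ}, in the form valid in all characteristics \cite{SdJ,L08}.

\section{Notation}

Smooth surfaces of degree $d$ form a bounded family over $\mathbf Z$, and so do the integral curves of bounded degree on them \cite{Kl}. We fix a multiple $H$ of the hyperplane class, the multiplier depending only on $d$, and write $\OO(1)=\OO_X(H)$, $h=H^2$ and $K=K_X$. We choose it so that:
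\begin{itemize}
\item $H^i(\OO(j))=0$ for $i,j\geq1$;
\item $T_X(1)$ and $\OO(H-K)$ are globally generated;
\item smooth members of $|H|$ have genus $g\geq2|K\cdot H|+3$.
\end{itemize}
By adjunction $h\geq g+1+|K\cdot H|$.

A quantity is \emph{bounded} if it is bounded in terms of $d$ and the parameters fixed in the statement at hand. The letter $C$ denotes a bounded positive constant, which may change from line to line. \emph{Constants never depend on ranks, on Brauer classes, or on the ground field $k$.} Our theorems can be checked after extending $k$, so we assume that $k$ is uncountable.

Twisted sheaves are coherent, and sheaves that are compared are twisted by the same Brauer class. They can be regarded as modules over an Azumaya algebra, and \'etale locally they are ordinary sheaves, even if the characteristic divides the period. We use their rational Chern classes, Harder--Narasimhan filtrations, Quot schemes and Serre duality freely; see \cite{L07}. On a smooth curve we identify twisted sheaves with ordinary ones by Tsen's theorem.

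For a torsion free twisted sheaf $E$ of rank $r$ put
\[
\nu=\frac{c_1}{r},\qquad \mu=\frac{\nu\cdot H}{h},\qquad \Delta=2rc_2-(r-1)c_1^2,\qquad \delta=\frac{\Delta}{2r^2}.
\]
Stability means slope stability, and the \emph{width} of $E$ is $\mu_{\max}(E)-\mu_{\min}(E)$. With $\xi=\nu(F)-\nu(E)$, the Riemann--Roch formula reads
\begin{equation}\label{E:RR}
\chi(E,F)=\rk E\,\rk F\,\Big(\tfrac12\xi(\xi-K)+\chi(\OO)-\delta(E)-\delta(F)\Big).
\end{equation}
If $E$ is locally free, then $\Delta(E)=c_2(\send E)$. The sheaf $\mf{p}\mf{g}\mf{l}(E)=\send(E)/\OO$ is torsion free, and for $E$ locally free its dual is the bundle $\mf{s}\mf{l}(E)$ of traceless endomorphisms. For a one-dimensional sheaf $Q$ we put $\deg Q=c_1(Q)\cdot H$.

\section{Generalities}\label{S:gen}

\subsection{Uniform estimates}

\begin{lem}\label{L:est}
Let $E$ and $F$ be torsion free twisted sheaves.
\begin{enumerate}
\item $\mu_{\max}(\shom(E,F))\leq\mu_{\max}(F)-\mu_{\min}(E)+4$.
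\item If $E$ has width $w$, then $\delta(E)\geq-h(w+2)^2/2$.
\item Fix $b$. If $\mu_{\max}(F)-\mu_{\min}(E)\leq b$, then $\hom(E,F)$ and $\ext^2(F,E)$ are at most $C\rk E\rk F$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we may assume that the sheaves are locally free. In characteristic $p$, let $\Phi$ be the Frobenius and put $L_{\max}(E)=\lim_i p^{-i}\mu_{\max}(\Phi^{i*}E)$. In characteristic $0$ put $L_{\max}=\mu_{\max}$. We claim that $L_{\max}\leq\mu_{\max}+2$.

Let $W_0\subset\Phi^*E$ be the maximal destabilizing subsheaf. Let $W_{i+1}$ be spanned by $W_i$ and its derivatives under the canonical connection. Then $W_i/W_{i-1}$ is a quotient of $T_X^{\otimes i}\otimes W_0$, hence of a sum of copies of $W_0(-i)$. In \'etale coordinates $\nabla_x^p=\nabla_y^p=0$, so $W_{2p-2}$ is horizontal. By Cartier descent it is the pullback of a subsheaf of $E$, and its slope is at least $\mu(W_0)-(2p-2)$. Thus $\mu_{\max}(\Phi^*E)+2\leq p(\mu_{\max}(E)+2)$, and the claim follows by iteration.

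A general complete intersection of high degree in a Brauer--Severi scheme is a smooth finite separable cover of $X$ that splits the Brauer class \cite{KV}. Separable pullback preserves Harder--Narasimhan filtrations, hence also $L_{\max}$. On the cover we use two facts from \cite[Theorems 2.7, 5.1 and 6.1]{La04}. First, $L_{\max}$ is additive under tensor products. Second, in our normalization,
\[
\Delta(E)+hr^2\big(L_{\max}(E)-\mu(E)\big)\big(L_{\max}(E^\vee)-\mu(E^\vee)\big)\geq0.
\]
With the claim, these give (1) and (2).

Now let $V$ be an ordinary torsion free sheaf with $\mu_{\max}(V)\leq j$, where $j\geq0$ is an integer. Let $V'$ be the subsheaf generated by its sections. For general $D\in|H|$ the bundle $V'|_D$ is globally generated, so
\[
h^0(V'|_D)\leq\deg V'|_D+\rk V'\leq(jh+1)\rk V.
\]
Hence $h^0(V)\leq h^0(V(-1))+(jh+1)\rk V$, and by induction $h^0(V)\leq(j+1)(jh+1)\rk V$. Part (3) follows from (1) and Serre duality.
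\end{proof}

\begin{lem}\label{L:one}
Let $Q_1,Q_2$ be pure one-dimensional sheaves, twisted or not. If $\Hom(Q_1,Q_2(-j))=0$ for some $j\geq0$, then $\hom(Q_1,Q_2)\leq j\deg Q_1\deg Q_2$.
\end{lem}

\begin{proof}
For general $D\in|H|$ the sheaf $Q_i|_D$ has length $\deg Q_i$. So each twist by $\OO(1)$ raises the dimension by at most $\deg Q_1\deg Q_2$.
\end{proof}

\subsection{The excess of a family}

\begin{defn}
A \emph{family} is an integral locally closed substack $Z$ of finite type of the stack of twisted sheaves. Its \emph{excess} is $e(Z)=\dim Z+\chi(E,E)$, where $E\in Z$.
\end{defn}

At a smooth point $E$, the tangent space of $Z$ has codimension $\ext^2(E,E)-e(Z)$ in $\Ext^1(E,E)$. By semicontinuity,
\begin{equation}\label{E:exc}
e(Z)\leq\ext^2(E,E)\quad\text{for every }E\in Z.
\end{equation}
Call a set of members of $Z$ \emph{large} if it is not contained in a countable union of proper closed substacks.

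\begin{lem}\label{L:count}
Let $Z$ be a family.
\begin{enumerate}
\item Suppose that filtrations are chosen on a large set of members. Then for one of these filtrations, with successive quotients $E_1,\dots,E_l$, there are families $Z_i\ni E_i$ such that
\[
e(Z)\leq\sum_ie(Z_i)+\sum_{i<j}\big(\chi(E_i,E_j)+\ext^2(E_j,E_i)\big).
\]
\item Suppose that the general member $E$ is torsion free of rank $r$ and has colength $\ell$ in $E^{\vee\vee}$. Then these double duals are dense in a family $Z'$ with $e(Z')\geq e(Z)+(r-1)\ell$ and $\Delta(Z')=\Delta(Z)-2r\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The stack of filtered members is representable over $Z$ and is a countable union of stacks of finite type. So some component $Y$ of the closure of the chosen filtrations dominates $Z$. Let $Z_i$ be a family containing the image of $Y$ under the $i$th quotient map. A fibre of $Y\to\prod Z_i$ lies in a stack of iterated extensions, which has dimension at most $\sum_{i<j}(\ext^2(E_j,E_i)-\chi(E_j,E_i))$. This proves (1).

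For (2), the double duals form a flat family over a dense open substack, and the scheme of length $\ell$ quotients of a bundle of rank $r$ has dimension $(r+1)\ell$ \cite{EL}.
\end{proof}

\subsection{Graded modules on a hyperplane section}

Let $D\in|H|$ be smooth, with equation $z$. For a bundle $V$ on $X$ put
\[
R(V)=\bigoplus_{j\geq0}H^0(X,V(j)),\qquad S(V)=\bigoplus_{j\geq0}H^0(D,V(j)),
\]
and let $\bar R(V)$ be the image of $R(V)$ in $S(V)$. There are exact sequences
\begin{equation}\label{E:res}
0\to S(V)_j/\bar R(V)_j\to H^1(V(j-1))\to H^1(V(j))\to H^1(D,V(j)).
\end{equation}
The ring $A=\bar R(\OO)$ agrees with $S(\OO)$ in degrees $\geq2$. Choose $x,y\in A_1$ without common zero and put $P=k[x,y]$. The Koszul complex shows two things. The $P$-module $A$ has a bounded number of generators. And two forms of bounded degree without common zero generate an ideal of $A$ containing a bounded power of $(x,y)$.

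\begin{lem}\label{L:pp}
Let $\ms A$ be a bundle on $X$, and let $T\subset H^1(\ms A)$ have codimension $t$. There is a graded subspace $\mf n\subset S(\ms A)_{\geq1}$ of codimension at most $t+\sum_{j\geq1}h^1(D,\ms A(j))$ with the following property. Every map $\theta:\ms A\to V(i)$, $i\geq0$, that annihilates $T$ sends $\mf n$ into $\bar R(V)$.
\end{lem}

\begin{proof}
Put $\Pi_j=H^0(\ms A(j)|_{jD})$. Multiplication by $z$ identifies $\Pi_{j-1}$ with the kernel of $\Pi_j\to S(\ms A)_j$, compatibly with the boundary maps to $H^1(\ms A)$. Let $\Pi_j^T$ be the preimage of $T$, and let $\mf n_j$ be its image in $S(\ms A)_j$. Then
\[
\sum_{l=1}^j\dim\mf n_l=\dim\Pi_j^T\geq\chi(\ms A(j)|_{jD})-t=\sum_{l=1}^j\chi(D,\ms A(l))-t,
\]
which gives the bound. If $\pi\in\Pi_j^T$, then $\theta(\pi)$ has zero boundary in $H^1(V(i))$. It therefore lifts to $H^0(X,V(i+j))$.
\end{proof}

\begin{lem}\label{L:mult}
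Let $V_1,V_2$ be bundles on $D$ with $H^1(V_i(b-1))=0$. Then $V_i(b)$ is globally generated, and the $P$-module generated by $H^0(V_1(b))\otimes H^0(V_2(b))$ contains $H^0(V_1\otimes V_2(j))$ for all $j\geq2b+2$.
\end{lem}

\begin{proof}
By the base point free pencil trick, $H^0(V_i(b))$ generates $\bigoplus_{j\geq b}H^0(V_i(j))$ over $P$. Let $W$ be the kernel of $H^0(V_1(b))\otimes\OO_D\to V_1(b)$. Since $H^1(\OO_D(2))=0$, we get $H^1(W(2))=0$, so $W(3)$ is globally generated. Hence $H^1(W\otimes V_2(j))=0$ for $j\geq b+2$.
\end{proof}

\begin{lem}\label{L:prod}
Fix $b,m\geq1$ and $\eta>0$. Let $V$ be a bundle of rank $r$ on $D$ with $H^1(V(b-1))=H^1(V^\vee(b-1))=0$, and put $S=\bigoplus_{j\geq0}H^0(\send V(j))$. Suppose that $\psi_1,\psi_2\in S_m$, and that at each point of $D$ one of them has rank at least $\eta r$. If $\mf t\subset S$ is an $A$-submodule of codimension $t$, then the span $\mf r$ of $\mf t\psi_1\mf t$ and $\mf t\psi_2\mf t$ has codimension at most $C(t+r^2)$.
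\end{lem}

\begin{proof}
Let $(u_i)$ and $(u'_j)$ be bases of $U=H^0(V(b))$ and $U'=H^0(V^\vee(b))$. Each has at most $Cr$ elements. Let $\Psi$ be the span of $\psi_1$ and $\psi_2$.

We first choose $\lambda_{l\eps}\in U'$, $v_{l\eps}\in U$ and $\psi_{l\eps}\in\Psi$, for $1\leq l\leq L$ and $\eps=1,2$, such that
\begin{enumerate}
\item[(a)] for each $l$, the two forms $f_{l\eps}=\langle\lambda_{l\eps},\psi_{l\eps}v_{l\eps}\rangle$ have no common zero;
\item[(b)] $\langle\lambda_{l\eps},\Psi v_{l'\eps'}\rangle=0$ whenever $l<l'$.
\end{enumerate}
At the $l$th stage, (b) confines $v_{l\eps}$ to a subspace of $U$ of codimension at most $C(l-1)$. While this is less than $\eta r$, the available forms $\langle\lambda,\psi v\rangle$ have no common zero, and two general choices satisfy (a). So we can reach $L\geq r/C$.

Filter the $P$-module generated by the $u_i\otimes\lambda_{l\eps}$ in $S/\mf t$ according to the lexicographic order on $(i,l)$. The successive quotients have two generators, and their lengths $t_{il}$ have sum at most $t$. Their annihilators $\mf a_{il}\subset P$ have colength at most $2t_{il}$. Define $t'_{lj}$ and $\mf a'_{lj}$ in the same way from the $v_{l\eps}\otimes u'_j$, ordered by $(j,-l)$.

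For $a\in\mf a_{il}$ and $a'\in\mf a'_{lj}$ there are then elements of $\mf t$ of the form
\[
s=a\,u_i\otimes\lambda_{l\eps}+(\text{earlier terms}),\qquad s'=a'\,v_{l\eps}\otimes u'_j+(\text{earlier terms}).
\]
By (b), $s\psi_{l\eps}s'$ equals $aa'f_{l\eps}\,u_i\otimes u'_j$ plus an $A$-linear combination of tensors $u_{i'}\otimes u'_{j'}$ with $(i',j')<(i,j)$ lexicographically.

Filter the $A$-module generated by the $u_i\otimes u'_j$ in $S/\mf r$ in this order, with cyclic quotients $N_{ij}$. By the preceding computation and (a), for every $l$ the module $N_{ij}$ is killed by $\mf c^3$, where $\mf c=\mf a_{il}\cap\mf a'_{lj}\cap(x,y)^C$. We have $\dim P/\mf c^3\leq9\dim P/\mf c$, because the initial ideal of $\mf c^3$ contains the cube of each monomial in the initial ideal of $\mf c$. So $\dim N_{ij}\leq C(t_{il}+t'_{lj}+1)$. Averaging over $l$ gives
\[
\sum_{i,j}\dim N_{ij}\leq C\Big(\frac{rt}{L}+r^2\Big)\leq C(t+r^2).
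\]
Finally, by Lemma \ref{L:mult}, the $u_i\otimes u'_j$ generate a submodule of codimension at most $Cr^2$ in $S$.
\end{proof}

\section{Generic vanishing of Higgs fields}\label{S:higgs}

Fix $m\geq1$. A torsion free twisted sheaf $E$ is \emph{$m$-good} if it is stable and every map $E\to E(m)$ is scalar. The second condition is equivalent to $H^0(\mf{p}\mf{g}\mf{l}(E)(m))=0$. Goodness is an open condition. It holds in rank $1$, it passes from $E^{\vee\vee}$ to $E$, and it implies $\ext^2(E,E)=p_g(X)$.

\subsection{Balanced bundles}\label{S:bal}

\begin{defn}
Put $b_0=4h(m+8)$ and let $M\geq1$. A twisted bundle $E$ is \emph{$M$-balanced} if
\begin{enumerate}
\item[(B1)] $\mu(E/E')-\mu(E')>2m$ for every saturated subsheaf $0\neq E'\subsetneq E$;
\item[(B2)] $\send(E)(M)|_B$ is globally generated for every integral curve $B$ with $B\cdot H\leq b_0$.
\end{enumerate}
\end{defn}

Such a bundle is stable. If its rank is $r$, then \emph{every non-zero map $E\to E(m)$ has rank greater than $r/2$}. Indeed, the image has slope at most $\mu(E)+m$, so otherwise the kernel would violate (B1).

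\begin{prop}\label{P:key}
Fix $m$, $M$ and $N$. Let $Z$ be a family with $e(Z)\geq-N$, in which the $M$-balanced bundles that are not $m$-good are dense. Then $\delta(Z)\leq C$.
\end{prop}

\begin{proof}
Take such a bundle $E$, of rank $r\geq2$, and put $\ms A=\send E$ and $R=R(\ms A)$. We may assume that near $E$ the stack $Z$ is smooth and all $h^i(\ms A(j))$, $j\geq0$, are constant. Then every homogeneous $\phi\in R$ extends along every tangent vector to $Z$. In other words, $\ad\phi$ annihilates the tangent space $T\subset H^1(\ms A)$. By Lemma \ref{L:est}, $T$ has codimension at most $Cr^2$. By Riemann--Roch it is enough to prove that $h^1(\ms A)\leq Cr^2$.

Let $\phi\in R_m$ be non-scalar. At the geometric generic point, all eigenspaces of $\phi$ have dimension at most $r/2$. For an eigenvalue $\lambda$ with a larger eigenspace would be rational, hence a section of $\OO(m)$, and $\phi-\lambda$ would have rank less than $r/2$. Consequently $\ad\phi$ has generic rank at least $r^2/2$. We assume $r\geq3$ until Step 5.

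\smallskip
\emph{Step 1: the normalizer is large.} Let $D\in|H|$ be any smooth curve, and write $S=S(\ms A)$ and $\bar R=\bar R(\ms A)$. By (B2), $E|_D$ can be identified with a bundle $V$ whose Harder--Narasimhan slopes are bounded. So $V$ satisfies the vanishing in Lemma \ref{L:prod} for a bounded $b$. Also $H^1(D,\ms A(j))=0$ for $j\geq M+2$, so $\dim S_0$ and $\sum_{j\geq1}h^1(D,\ms A(j))$ are at most $Cr^2$. By Lemma \ref{L:pp}, the graded $A$-module
\[
\mf N=\{s\in S:[\bar R,s]\subset\bar R\}
\]
has codimension at most $Cr^2$. Looking at the degrees $j\geq M$ one at a time, we obtain:
\begin{itemize}
\item[$(*)$] for each $\eps>0$ there is a $j$, bounded in terms of $\eps$, such that at every $p\in D$ the values of $\mf N_j$ form a subspace of codimension at most $\eps r^2$ in $\End(V_p)$.
\end{itemize}
Take $\eps=1/8$, and choose $D$ and $p$ with $\rk\ad\phi(p)\geq r^2/2$. Modulo scalars, the values of $[\phi,\mf N_j]\subset\bar R$ at $p$ span a space of dimension at least $3r^2/8-1\geq r^2/4$. So, with $\ms P=\mf{p}\mf{g}\mf{l}(E)$,
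\begin{equation}\label{E:many}
h^0(\ms P(m_1))\geq r^2/4\quad\text{for a bounded }m_1.
\end{equation}

\smallskip
\emph{Step 2: removing base curves.} We claim that there are $m_2$ and $\eta\in(0,1/8]$, with $m_2$ and $1/\eta$ bounded, such that for all but finitely many $p\in X$ some $\phi'\in R_{m_2}$ satisfies
\begin{equation}\label{E:far}
\rk(\phi'(p)-\lambda)\geq\eta r\quad\text{for all }\lambda\in k.
\end{equation}
Where $\rk\ad\phi(p)>r^2/4$, a multiple of $\phi$ will do, because $\rk\ad\phi(p)\leq2r\rk(\phi(p)-\lambda)$.

Let $B$ be one of the finitely many integral curves on which $\rk\ad\phi\leq r^2/4$. By Lemma \ref{L:est}, the image $I$ of $\ad\phi$ has slope at least $-4$, and its saturation $I'\subset\ms A(m)$ has slope at most $m+4$. The sheaf $I'/I$ has multiplicity at least $r^2/4$ along $B$. Hence $B\cdot H\leq b_0$.

Since $\ms P\subset\send\ms A$, we have $\mu_{\max}(\ms P)\leq12$. So non-zero sections of $\ms P(m_1)$ vanish to bounded order along $B$. By \eqref{E:many} there is a bounded $i$ such that the sections of $\ms P(m_1H-iB)$ restrict to a space of dimension at least $r^2/C$ on $B$. For a bounded $a$, the line bundle $\OO(aH+B)$ has a section not vanishing on $B$. Multiply by its $i$th power. We find a bounded $m_2\geq m$ for which the image of
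\[
H^0(X,\ms P(m_2))\to H^0(B,\ms P(m_2))
\]
has dimension at least $r^2/C$.

The bundle $\ms P^\vee$ is spanned by commutators, so $\ms P^\vee(2M)|_B$ is globally generated by (B2). Thus $H^0(B,\ms P(-2M-1))=0$. By Lemma \ref{L:one} with $Q_1=\OO_B$, the sections just found generate a subsheaf of rank at least $r^2/C$ on $B$. They lift to $R_{m_2}$, as $H^1(\OO(m_2))=0$. Matrices of rank at most $\eta r$ form a variety of dimension at most $2\eta r^2$. So for $\eta$ small enough, \eqref{E:far} can be achieved at all but finitely many points of $B$. This proves the claim. From now on $D$ avoids the exceptional points.

\smallskip
\emph{Step 3: commutators of large rank.} Fix $p\in D$ and $\phi'$ as in \eqref{E:far}, and regard $\phi'$ as an endomorphism of $V_p$. Let $W\subset V_p$ be maximal subject to $\dim(W+\phi'W)=2\dim W$. By maximality, $\phi'$ acts on a complement of $W+\phi'W$ as a scalar $\lambda$ modulo $W+\phi'W$. So $\rk(\phi'-\lambda)\leq4\dim W$. We can therefore write
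\[
V_p=V_1\oplus V_2\oplus V_3\oplus V_0,\qquad \phi'V_1=V_2,\qquad\dim V_1=\dim V_2=\dim V_3=\lceil\eta r/4\rceil.
\]
Here we used $r\geq3$.

Apply $(*)$ with $\sqrt\eps=\eta/112$, and put $\theta=\sqrt\eps\,r$. Square matrices of corank at least $i$ form a subvariety of codimension $i^2$. So for distinct $i,i'\in\{1,2,3\}$, the block $\Hom(V_{i'},V_i)$ contains a value $s_{ii'}$ of $\mf N_j$ of corank at most $\theta$. The following are values at $p$ of elements of $\bar R$ of bounded degree:
\begin{align*}
a_{13}&=[[\phi',s_{12}],s_{13}]=-s_{12}\phi's_{13}, & a_{12}&=[a_{13},s_{32}]=a_{13}s_{32},\\
a_{23}&=[s_{21},a_{13}]=s_{21}a_{13}, & a_{21}&=[a_{23},s_{31}]=a_{23}s_{31}.
\end{align*}
In their blocks, $a_{12}$ and $a_{21}$ have corank at most $3\theta$ and $4\theta$. On $V_1$ the endomorphism $[a_{12},a_{21}]^2$ equals $(a_{12}a_{21})^2$, so its rank is at least $\eta r/4-14\theta=\eta r/8$.

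Thus there is a bounded $m_3$ such that, for each $p\in D$, the pairs in $\bar R_{m_3}^2$ whose squared commutator has rank at least $\eta r/8$ at $p$ form a non-empty open set. One pair works outside a finite subset of $D$, and a second works on that subset. Call them $(\phi_1,\phi_1')$ and $(\phi_2,\phi_2')$, and put $\gamma_i=[\phi_i,\phi_i']$.

\smallskip
\emph{Step 4: conclusion for $r\geq3$.} Let $\mf t$ consist of the $s\in\mf N$ such that $\phi_i's$ and $s\phi_i'$ lie in $\mf N$ for $i=1,2$. This $A$-module has codimension at most $Cr^2$ in $S$. For $s\in\mf t$, the elements
\[
\gamma_is=[\phi_i,\phi_i's]-\phi_i'[\phi_i,s],\qquad s\gamma_i=[\phi_i,s\phi_i']-[\phi_i,s]\phi_i'
\]
lie in the ring $\bar R$. So $\mf t\gamma_i^2\mf t\subset\bar R$. By \eqref{E:res}, Serre vanishing and Lemma \ref{L:prod},
\[
h^1(\ms A)\leq\dim S/\bar R\leq Cr^2.
\]

\smallskip
\emph{Step 5: rank $2$.} It suffices to find a non-zero form $f$ of bounded degree, whose components have degree at most $b_0$, such that $fT$ has bounded dimension. Indeed, the kernel of $f$ on $H^1(\ms A)$ is a quotient of the space of sections of a bounded twist of $\ms A$ on the curve $f=0$. Filtering by components, this space is bounded by (B2) and Lemma \ref{L:one}. Then $\dim T$, and with it $h^1(\ms A)$, is bounded.

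Put $\gamma=2\phi-\tr\phi$. By the polarized Cayley--Hamilton identity, the map $s\mapsto\gamma s-[\phi,s]$ factors through
\[
\tau:\ms A\to\OO\oplus\OO(m),\qquad\tau(s)=(\tr s,\tr\phi s).
\]
So $\gamma T$ has bounded dimension. If the scalar $\gamma^2$ is non-zero, we take $f=\gamma^2$.

Otherwise $\gamma=0$, as there are no maps $E\to E(m)$ of rank $1$. Then the characteristic is $2$ and $\tr\phi=0$. For the same reason the scalar $a=\phi^2$ is not a square. Contracting $da\neq0$ with a suitable section of $T_X(1)$ gives a non-zero form $f_1$ of degree $2m+1$. Locally $\phi=\left(\begin{smallmatrix}u&v\\v'&u\end{smallmatrix}\right)$ and $a=u^2+vv'$, so $f_1\in(v,v')$. The complex
\[
\OO\oplus\OO(-m)\xrightarrow{(1,\phi)}\ms A\xrightarrow{\ \tau\ }\OO\oplus\OO(m)
\]
is locally the sum of a contractible complex and the Koszul complex of $(v,v')$. It has at most two non-zero cohomology sheaves, both killed by $f_1$. Hence $f=f_1^2$ acts as zero on its hypercohomology. Bounded twists of the outer terms have cohomology of bounded dimension, so $f$ has bounded rank on $H^1(\ms A)$.
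\end{proof}

\subsection{Reduction to the balanced case}

\begin{thm}\label{T:good}
Fix $m$, $w$ and $N\geq0$. There is a constant $C$ with the following property. Let $Z$ be a family of torsion free twisted sheaves of width at most $w$, with $e(Z)\geq-N$ and $\delta(Z)\geq C$. Then $E^{\vee\vee}$ is $m$-good for general $E\in Z$.
\end{thm}

\begin{proof}
Put $w'=\max(w,2m,b_0)$. We describe three moves. Each replaces a family $Z$ of rank $r\geq2$, of width at most $w'$ and with $\delta$ large, by a family $Z'$ of rank at most $r$ and width at most $w'$. The \emph{gain} $\gamma=e(Z')-e(Z)$ will satisfy
\begin{equation}\label{E:gain}
\gamma\geq1,\qquad\Delta(Z)-\Delta(Z')\leq24\gamma.
\end{equation}
For Moves I and III we will also have $\gamma>N+p_g$.

\smallskip
\emph{Move I: a large set of members violates (B1).} Such a member $E$ has a filtration with $l\geq2$ semistable quotients $E_i$ whose slopes differ by at most $w'$. If $E$ is not semistable, use the Harder--Narasimhan filtration. If it is, choose a saturated $E'$ minimizing $t=\mu(E/E')-\mu(E')\geq0$. Every subsheaf of rank $s$ then has slope at most $\mu(E)-t(r-s)/r$, with equality for $E'$. It follows that $E'$ and $E/E'$ are semistable.

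Apply Lemma \ref{L:count}(1). Write $r_i,\delta_i,\Delta_i$ for the invariants of $E_i$, and let $r_*$ be the largest rank. Let $Z'$ be the semistable part of the corresponding family. Put $\xi_{ij}=\nu(E_i)-\nu(E_j)$ and
\[
\rho=\sum_{i<j}r_ir_j,\qquad\Gamma=\Delta-\sum_i\Delta_i=\sum_{i<j}r_ir_j(2\delta_i+2\delta_j-\xi_{ij}^2).
\]
We have $\sum_{i\neq*}r_i^2\leq r_*(r-r_*)\leq\rho\leq r(r-r_*)$. By Lemma \ref{L:est}, $\delta_i\geq-C$. By the Hodge index theorem, $\xi_{ij}^2\leq C$ and $|K\cdot\xi_{ij}|\leq C-\xi_{ij}^2/2$. So \eqref{E:RR} gives $\sum_{i<j}\chi(E_i,E_j)\leq-\Gamma/4+C\rho$. Bounding the other terms by \eqref{E:exc} and Lemma \ref{L:est}(3), we get
\[
\gamma\geq\Gamma/4-C\rho.
\]
The formula for $\Gamma$ shows that $\sum_{i\neq*}\Delta_i\leq\Gamma+C\rho$ and $2r\sum r_i\delta_i\leq2r^2\delta+C\rho$. Hence
\[
\sum_i\Delta_i\leq2r_*\sum_ir_i\delta_i+C\rho\leq2r_*r\delta+C\rho,\qquad\text{so}\qquad\Gamma\geq(2\delta-C)\rho.
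\]
For $\delta$ large we conclude that $\gamma\geq\Gamma/8>N+p_g$ and $\Delta-\Delta_*\leq3\Gamma$.

\smallskip
\emph{Move II: the general member is not locally free.} Pass to double duals. Lemma \ref{L:count}(2) gives \eqref{E:gain}.

\smallskip
\emph{Move III: a large set of members are stable bundles violating (B2).} The constants in this move do not depend on $M$, which we choose at its end. Let $E$ violate (B2) on $B$. Give torsion free twisted sheaves on $B$ the slope $\sigma(Q)=\chi(E,Q)/(r\deg Q)$. Then $\sigma(E|_B)$ is bounded, and $\sigma(Q(1))=\sigma(Q)+1$.

We have $H^1(B,\send E(M-1))\neq0$, so there is a non-zero map $E|_B\to E|_B\otimes\omega_B(1-M)$. The extreme Harder--Narasimhan slopes of $E|_B$ therefore differ by at least $M-C$. Dualizing the family inverts the Brauer class and preserves $e$ and $\Delta$. So we may assume that, on a large set, the last Harder--Narasimhan quotient $Q$ of $E|_B$ has slope $-\sigma_0$ with $\sigma_0\geq M/2-C$.

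Let $E'=\ker(E\to Q)$. It contains $E(-B)$, so its width is at most $b_0$. The sheaf $E'|_B$ is an extension of $\ker(E|_B\to Q)$ by $Q(-B)$, so its slopes are at least $-\sigma_0-C$. By Lemma \ref{L:one} and duality, $\ext^2(Q,E')$ and $\ext^2(Q,Q)$ are at most $Cr\deg Q$. So are $|\chi(Q,Q)|$ and $|\chi(E,Q)-\chi(Q,E)|$, by Riemann--Roch. Lemma \ref{L:count}(1) now gives a family $Z'\ni E'$ with
\[
\gamma\geq(\sigma_0-C)\,r\deg Q,\qquad\Delta(Z)-\Delta(Z')\leq(2\sigma_0+C)\,r\deg Q.
\]
Shrink $Z'$ so that its members have width at most $b_0$. Fix $M$ so large that \eqref{E:gain} holds and $\gamma>N+p_g$.

\smallskip
Now start from the given family $Z$, of rank $r$, and make moves for as long as possible. All families that occur have excess at most $Cr^2$, so the total gain is at most $Cr^2+N$. By \eqref{E:gain}, they all have $\delta\geq\delta(Z)-C$. Thus $\delta$ stays large, and the process stops at a family $Z''$ with $e(Z'')\geq-N$.

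Either $Z''$ has rank $1$, or its $M$-balanced members are dense. By Proposition \ref{P:key} it has an $m$-good member, so $e(Z'')\leq p_g$. The total gain is therefore at most $N+p_g$, and Moves I and III never occurred. So the double duals of general members of $Z$ are dense in $Z''$, and the theorem follows.
\end{proof}

\section{Moduli of twisted sheaves}\label{S:tw}

Fix $n\geq2$ and a $\m_n$-gerbe $\ms X\to X$ of class $\alpha$. Let $\ms M_w(c)$ be the stack of torsion free $\ms X$-twisted sheaves of rank $n$ and width at most $w$, with trivialized determinant and $\Delta=c$. It is of finite type. Indeed, for a fixed twisted bundle $G$ the sheaves $\shom(G,E)$ have fixed Hilbert polynomial and bounded $\mu_{\max}$, so they form a bounded family \cite[Theorem 4.2]{La04}. Put
\[
\vd(c)=c-(n^2-1)\chi(\OO),\qquad\ms M(c)=\ms M_2(c).
\]

\subsection{Local structure}

\begin{prop}\label{P:normal}
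Fix $w$. For $c\geq Cn^2$, the stack $\ms M_w(c)$ is normal and lci of pure dimension $\vd(c)$, and the $2$-good locally free sheaves form a smooth dense open substack.
\end{prop}

\begin{proof}
The determinant induces the trace maps $\tr^i:\Ext^i(E,E)\to H^i(\OO)$ on tangent and obstruction spaces. This is \cite[Theorem 4.5.3]{HL}, whose proof by locally free resolutions applies to twisted sheaves. The miniversal ring of the fibre of the determinant is therefore a quotient of a power series ring in $\dim\ker\tr^1$ variables by at most $\dim\operatorname{coker}\tr^1+\dim\ker\tr^2$ equations. The map $\tr^2$ is onto, being dual to the injection $H^0(K)\to\Hom(E,E\otimes K)$. It follows that $\ms M_w(c)$ has dimension at least $\vd(c)$ everywhere, and is lci where equality holds.

If $E$ is $2$-good, then $H^0(\mf{p}\mf{g}\mf{l}(E)\otimes K)=0$. Hence $H^i(K)\to\Ext^i(E,E\otimes K)$ is bijective for $i=0$ and injective for $i=1$. By duality there are no equations, and the stack is smooth of dimension $\vd(c)$ at $E$. This holds for every $c$.

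Forgetting the trivialization makes $\ms M_w(c)$ a $\mathbf G_m$-torsor over a locally closed substack of the stack of twisted sheaves. An integral closed substack of dimension $\vd(c)+i$ thus gives a family of excess $\chi(\OO)-1+i$. By Theorem \ref{T:good}, if $i\geq-1$ then its general member has $2$-good double dual, and is itself $2$-good. So $\ms M_w(c)$ is lci of the stated dimension and smooth in codimension $1$, hence normal.

Finally, suppose that the general member of a component has colength $\ell$ in its double dual. The double dual is $2$-good, so the component has dimension at most $\vd(c-2n\ell)+(n+1)\ell$. This forces $\ell=0$.
\end{proof}

\subsection{The boundary}\label{S:bdry}

\begin{prop}\label{P:bdry}
For $c\geq Cn^2$, every connected component $Z$ of $\ms M(c)$ contains a sheaf that is not locally free.
\end{prop}

\begin{proof}
Suppose not, and fix a smooth $D\in|H|$.

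We first show that some semistable $E\in Z$ has non-stable restriction to $D$. Otherwise all semistable members are stable. They then have a separated coarse space of dimension $\vd(c)$. It is proper by Langton's theorem, whose proof \cite[Theorem 2.B.1]{HL} applies without change to modules over an Azumaya algebra. It maps to the moduli space of stable bundles on $D$, of dimension $n^2(g-1)+1<\vd(c)$. By Tsen's theorem there is thus a non-constant family $\ms E=(E_t)$ of stable bundles, over a smooth connected projective curve $\Gamma$, with all $E_t|_D$ isomorphic to $E_0|_D$.

We claim that $E_t|_{jD}\cong E_0|_{jD}$ for all $j$ and $t$. Assume this for some $j$. The bundle $E_0|_{jD}$ is simple, because $E_0|_D$ is stable. So after twisting by a line bundle on $\Gamma$, the restriction $\ms E|_{jD\times\Gamma}$ is the pullback of $E_0|_{jD}$. The obstructions to extending this isomorphism to $(j+1)D\times\{t\}$ define a morphism from $\Gamma$ to the vector space $H^1(D,\send E_0(-j))$. This morphism is constant, and it vanishes at $t=0$. The claim follows. For $j$ large the isomorphisms lift to $X$, so $E_t\cong E_0$, a contradiction.

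So there are a semistable $E\in Z$ and a sequence of non-zero bundles $0\to W\to E|_D\to Q\to0$ in which the slope of $W$ is at least that of $Q$. Put $s=\rk W$ and $E'=\ker(E\to Q)$. Then $W$ is a quotient of $E'|_D$ with kernel $Q(-1)$, and $\ker(E'\to W)=E(-1)$. Let $Y$ be an irreducible component through $W$ of the Quot scheme of $E'|_D$. Then
\[
\dim Y\geq\chi(D,Q^\vee\otimes W(1))\geq s(n-s)(h+1-g)>s(n-s).
\]
For $y\in Y$ put $E_y=\ker(E'\to W_y)(1)$. This sheaf has trivial determinant and lies between $E(-1)$ and $E(1)$. It therefore belongs to $Z$, and is locally free. Hence every $W_y$ is locally free on $D$.

Evaluation at a point $p\in D$ maps $Y$ to a Grassmannian of dimension $s(n-s)$, so it contracts a complete curve. The degree of the evaluation map on this curve is independent of $p$. So the curve is contracted for every $p$, and the quotients $W_y$ are constant along it. This is absurd.
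\end{proof}

Fix a bounded integer $C_1$ such that Proposition \ref{P:normal} with $w=2$ and Proposition \ref{P:bdry} hold for $c\geq C_1n^2$. In this range, connected and irreducible components of $\ms M(c)$ coincide. Put $J=[C_1n^2,C_1n^2+2n)$.

Length one quotients are parametrized by a proper stack over $\ms M(c)$ with connected fibres. Taking kernels therefore defines a map
\[
\iota:\pi_0\ms M(c)\to\pi_0\ms M(c+2n).
\]
The iterate $\iota^\ell$ sends the component of $F$ to the component of any subsheaf of colength $\ell$. By Proposition \ref{P:bdry}, \emph{$\iota$ is surjective for $c\geq C_1n^2$}. We will show that $\iota^\ell$ is constant for some $\ell\leq Cn$.

\subsection{A uniform regularity bound}

\begin{lem}\label{L:curve}
Let $D\in|H|$ be smooth and $L=K|_D$. For a general bundle $V$ on $D$ of given rank and determinant, every map $V\to V\otimes L$ is scalar.
\end{lem}

\begin{proof}
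The property is open and invariant under twisting, so one example of each rank and degree suffices. Choose general line bundles $L_i$ with the right total degree, whose degrees differ by at most $1$. By our assumption on $g$, for $i\neq j$ we have
\[
H^0(L_iL_j^{-1}L)=0,\qquad h^1(L_iL_j^{-1}L)\geq h^0(L).
\]
Each non-zero $a\in H^0(L)$ maps $H^1(L_iL_{i+1}^{-1})$ onto $H^1(L_iL_{i+1}^{-1}L)$. By a dimension count, a general $\xi_i\in H^1(L_iL_{i+1}^{-1})$ is killed by no such $a$.

Let $V$ be an iterated extension of the $L_i$ with consecutive extension classes $\xi_i$. A map $V\to V\otimes L$ preserves the flag and is determined by its diagonal entries $a_i$. These satisfy $(a_i-a_{i+1})\xi_i=0$, so they are all equal.
\end{proof}

\begin{prop}\label{P:reg}
There is a bounded $q$ with the following property. Let $c,c'\in J$, let $(G,F)$ be a general point of a component of $\ms M(c')\times\ms M(c)$, and put $V=\shom(G,F)$. Then $H^1(V(j))=H^2(V(j))=0$ for $j\geq q-3$. In particular, $V(q-1)$ is globally generated.
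\end{prop}

\begin{proof}
The vanishing of $H^2$ follows from stability. Fix a smooth $D\in|H|$. As $F$ is $2$-good, $H^2(\mf{s}\mf{l}(F)(-1))=0$. So restriction to $D$ is a smooth morphism near $F$, and we may assume that $F|_D$ is semistable and satisfies Lemma \ref{L:curve}. The same goes for $G$. By duality on $D$,
\[
\sum_{j\geq1}h^1(D,\send F(j))=\sum_{j\geq1}h^1(\OO_D(j))\leq C.
\]
After a suitable identification with ordinary bundles, $F|_D$, $G|_D$ and their duals satisfy the hypothesis of Lemma \ref{L:mult} for all $b$ beyond a bounded value.

Let $T\subset H^1(\send F)$ be the kernel of the trace. It has codimension at most $h^1(\OO)$. Since $(G,F)$ is general, each homogeneous $u\in R(V)$ extends along every tangent vector, so composition with $u$ annihilates $T$. By Lemma \ref{L:pp}, the graded $P$-module
\[
\{s\in S(\send F)_{\geq1}:s\bar R(V)\subset\bar R(V)\}
\]
has \emph{bounded} codimension. By Lemma \ref{L:mult}, $S(\send F)$ is generated over $P$ in bounded degrees. So this submodule contains everything of degree at least $2b$, for a bounded $b$. Enlarging $b$, we may assume the same for the right action of $S(\send G)$, and also that $H^1(D,V(j))=0$ for $j\geq b$.

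By \eqref{E:res}, \eqref{E:RR} and Lemma \ref{L:est},
\[
\sum_{j>b}\dim S(V)_j/\bar R(V)_j=h^1(V(b))\leq Cn^2.
\]
If all of $\bar R(V)_j$ vanishes at some point of $D$, then so does $\bar R(V)_i$ for every $i\leq j$, and each $i$ with $b<i\leq j$ contributes at least $n^2$ to this sum. So for some bounded $j$, the elements of $\bar R(V)_j$ have no common zero.

Let $u\in\bar R(V)_j$, and let $v',\lambda',v,\lambda$ be sections over $D$ of $F(b)$, $F^\vee(b)$, $G(b)$, $G^\vee(b)$. Then
\[
\langle\lambda',uv\rangle\,v'\otimes\lambda=(v'\otimes\lambda')\,u\,(v\otimes\lambda)\in\bar R(V).
\]
The forms $\langle\lambda',uv\rangle$ have no common zero, so they generate an ideal containing a bounded power of $(x,y)$. By Lemma \ref{L:mult}, $\bar R(V)_i=S(V)_i$ for all $i\geq C$. In this range $H^1(V(i-1))\to H^1(V(i))$ is injective, and Serre vanishing completes the proof.
\end{proof}

\subsection{Irreducibility and existence}

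\begin{thm}\label{T:tw}
All torsion free $\ms X$-twisted sheaves of rank $n$ with trivial determinant have $\Delta$ in one class $\wp(\alpha)\in\mathbf Z/2n$. For $c\geq Cn^2$ in this class, $\ms M(c)$ is non-empty and irreducible.
\end{thm}

\begin{proof}
\emph{Existence.} The index of a Brauer class of $k(X)$ equals its period \cite{dJ,SdJ,L08}. So there is an $\ms X$-twisted bundle $E$ of rank $n$. After twisting, we can choose a smooth curve $B\in|\det E|$. The kernel of a surjection from $E$ to an invertible twisted sheaf on $B$ has trivial determinant.

Now let $E$ be any torsion free twisted sheaf of rank $n$ with trivial determinant, and let $w$ be its width. Its subsheaves of colength $\ell$ lie in $\ms M_w(\Delta(E)+2n\ell)$. For $\ell$ large, this stack contains stable sheaves by Proposition \ref{P:normal}. By the surjectivity of $\iota$, it follows that $\ms M(c)\neq\emptyset$ for every $c\geq C_1n^2$ congruent to $\Delta(E)$ modulo $2n$.

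\smallskip
\emph{The congruence.} Take $c_1,c_2\in J$, and let $F_1,F_2$ be general points of any two components of $\ms M(c_1)$ and $\ms M(c_2)$. Let $G$ be a further general point of one of them. By Proposition \ref{P:reg}, the sections of $\shom(G,F_i)(q)$ generate $1$-jets. For a general section, corank at least $2$ does not occur and the determinant has no singular zero, since at each point these conditions have codimension at least $3$. We obtain sequences
\begin{equation}\label{E:elem}
0\to G(-q)\to F_i\to Q_i\to0,
\end{equation}
where $Q_i$ is an invertible twisted sheaf on a smooth curve in $|nqH|$.

Let $\ms Q$ be the stack of all invertible twisted sheaves on smooth curves in $|nqH|$. It is smooth and surjective over an open subset of this linear system, and its fibres are Picard stacks. The locally constant function $\chi(G,-)$ identifies the components of each fibre with a coset of $n\mathbf Z$. So this coset is the same for all fibres, and each level set of $\chi(G,-)$ on $\ms Q$ is irreducible. By \eqref{E:RR},
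\[
(c_2-c_1)/2=\chi(G,Q_1)-\chi(G,Q_2)\in n\mathbf Z.
\]
Hence $c_1=c_2$. With the previous step, this proves the first assertion.

\smallskip
\emph{Irreducibility.} Put $a=2q+2$. Embed $Q_i'=Q_i(-a)$ in $Q_i$, and let $F_i'\subset F_i$ be its preimage. This is a stable subsheaf of colength $\ell=aqhn$.

We claim that $\Ext^2(Q_i',G(-q))=0$. By Proposition \ref{P:reg}, $G$ is a quotient of a sum of copies of $F_i(-q)$. By duality it is thus enough to show that $\Hom(F_i(-2q),Q_i(-a)\otimes K)=0$. By \eqref{E:elem}, this group lies between
\[
\Hom(F_i(-2q),F_i(-a)\otimes K)\quad\text{and}\quad H^1(\shom(G,F_i)(a-q))^\vee.
\]
The first vanishes by stability, and the second by Proposition \ref{P:reg}.

Consider the level set of $\ms Q$ containing $Q_1'$ and $Q_2'$. On its open substack where $\Ext^2(Q',G(-q))=0$, the spaces $\Ext^1(Q',G(-q))$ form a vector bundle. The total space is irreducible and parametrizes sheaves with trivial determinant. Its open locus of stable sheaves contains both $F_1'$ and $F_2'$. So $\iota^\ell$ is constant on $\pi_0\ms M(c_1)$. Since $\iota$ is surjective, $\ms M(c)$ is irreducible for all $c\geq c_1+2aqhn^2$ congruent to $c_1$ modulo $2n$.
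\end{proof}

If $\alpha$ is the class of a line bundle $L$, we can compute with ordinary bundles of determinant $L$, and find $\wp(\alpha)=-(n-1)L^2$.

\section{Moduli of stable $\PGL_n$-torsors}\label{S:tors}

\subsection{The class map}

Let $\ms B(c)$ be the stack of stable $\PGL_n$-torsors with $c_2=c$. Let $\cl:\ms B(c)\to\mathbf H$ be the class map, and let $\ms B(\alpha,c)$ be its fibre over $\alpha\in\mathbf H(k)=H^2_{\mathrm{fppf}}(X,\m_n)$.

The Azumaya algebras of degree $n$ and class $\alpha$ are the $\send E$, for $E$ an $\ms X$-twisted bundle of rank $n$ with trivial determinant. Their right ideals are the $\shom(E,E')$ with $E'\subset E$, so the two notions of stability agree. By Lemma \ref{L:est}, a stable Azumaya algebra has $\mu_{\max}\leq4$. The underlying bundles therefore form a bounded family, and $\ms B(c)$ is of finite type.

Let $U$ be a $k$-scheme of finite type with a $\m_n$-gerbe on $X\times U$. Let $\ms N_U$ be the $U$-stack of stable twisted bundles of rank $n$ with trivialized determinant and $\Delta=c$. There is a natural map
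\begin{equation}\label{E:cover}
\ms N_U\to\ms B(c)\times_{\mathbf H}U.
\end{equation}
Its fibre over a torsor is the stack of isomorphisms between two $\m_n$-gerbes with the same class in $\mathbf H$. Locally in the fppf topology, this is the stack of $\m_n$-torsors on $X$, which is a $\m_n$-gerbe over the finite $k$-scheme $\Pic_X[n]$. So \eqref{E:cover} is faithfully flat, of finite type and of relative dimension $0$. This is the covering used in \cite{L09}; it need not be \'etale here.

\begin{thm}\label{T:main}
Every torsor of class $\alpha$ has $c_2\equiv\wp(\alpha)\pmod{2n}$. There is a constant $C_d$ such that, for $c\geq C_dn^2$ with $c\equiv\wp(\alpha)$, the stack $\ms B(\alpha,c)$ is non-empty, of finite type, irreducible, normal and lci, of dimension $\vd(c)$.
\end{thm}

\begin{proof}
Take $U=\operatorname{Spec}k$. Then $\ms N_U$ is a dense open substack of $\ms M(c)$. It has all the stated properties by Proposition \ref{P:normal} and Theorem \ref{T:tw}, and they descend along \eqref{E:cover}.
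\end{proof}

\begin{thm}\label{T:flat}
The function $\wp$ is locally constant on $\mathbf H$. For $c\geq C_dn^2$, the map $\cl$ is flat, with image the locus $\wp\equiv c$. The preimage of each connected component of this locus is irreducible of dimension $\vd(c)+\dim\mathbf H$. It is reduced if and only if $\mathbf H$ is smooth.
\end{thm}

\begin{proof}
Choose an fppf cover $U\to\mathbf H$ of finite type on which the universal class comes from a gerbe. Let $E$ be a $k$-point of $\ms N_U$ over $u\in U$. The relative deformations of $E$ are governed by $H^i(\mf{s}\mf{l}(E))$. So its miniversal ring has the form
\[
\widehat\OO_{U,u}[[t_1,\dots,t_a]]/(f_1,\dots,f_b),\qquad a=h^1(\mf{s}\mf{l}(E)),\quad b=h^2(\mf{s}\mf{l}(E)).
\]
By Proposition \ref{P:normal}, the closed fibre of this ring has dimension $\vd(c)+h^0(\mf{s}\mf{l}(E))=a-b$. The $f_i$ thus restrict to a regular sequence on the fibre, and $\ms N_U$ is flat over $U$. By \eqref{E:cover}, $\cl$ is flat.

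In particular its image is open. By Theorem \ref{T:main}, the images for $2n$ consecutive values of $c$ partition $\mathbf H$. So $\wp$ is locally constant. Connected components of $\mathbf H$ are irreducible, and $\cl$ is open with irreducible fibres over closed points. This gives the irreducibility and the dimension. Reducedness descends along a faithfully flat map, and it ascends because the fibres are normal. Finally, a group scheme of finite type over $k$ is smooth as soon as one of its components is reduced.
\end{proof}

\subsection{The exponent is optimal}

\begin{prop}\label{P:sharp}
Let $Y_1$ and $Y_2$ be curves of genus $6$ and $3$, and give $X=Y_1\times Y_2$ a product polarization. For every $n\geq12$, the stack $\ms B(0,2n^2)$ has components of different dimensions.
\end{prop}

\begin{proof}
Fix $i\in\{1,2\}$ and $y\in Y_i$. Let $W$ be a general bundle of rank $n$ and determinant $\OO(y)$ on $Y_i$. Its non-zero proper subbundles have negative degree. Indeed, having a subbundle of rank $s$ and degree $j\geq0$ is a condition of codimension at least $s(n-s)(g(Y_i)-1)+nj-s>0$.

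Put $E_0=p_i^*W$. Choose a line bundle $L$ of degree $n$ on the fibre $p_i^{-1}(y)$ and a surjection $E_0\to L$, and let $E$ be the kernel. Then $E$ is locally free, with trivial determinant and $\Delta=2n^2$. A non-zero subsheaf of smaller rank has degree at most $0$ on the fibres of $p_i$, and negative degree on the fibres of the other projection. So $E$ is stable.

We recover $W$ from $E$ by $W^\vee=p_{i*}E^\vee$. For $i=1$ we therefore get a component of dimension at least $5(n^2-1)$. For $i=2$, the defining sequence gives
\begin{align*}
\ext^1(E,E)&\leq\ext^1(E_0,E_0)+\ext^2(L,E_0)+\hom(E_0,L)+\ext^1(L,L)\\
&=(2n^2+7)+n(n+5)+n(n-5)+7=4n^2+14.
\end{align*}
This is less than $5(n^2-1)$. The conclusion passes to torsors by \eqref{E:cover}.
\end{proof}

We have not tried to compute $C_d$. Comparing with the dimension formula shows that it must be at least of the order of the largest $\chi(\OO_X)$ in degree $d$.

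\begin{ques}
Can one take $C_d$ to be a polynomial in $d$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 543--567.

\bibitem{BL} D. Bragg and M. Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{BO} D. Bragg and M. Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem{dJ} A. J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. 123 (2004), 71--94.

\bibitem{Do} S. K. Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology 29 (1990), 257--315.

\bibitem{EL} G. Ellingsrud and M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999), 245--254.

\bibitem{GL} D. Gieseker and J. Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. 9 (1996), 107--151.

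\bibitem{He} I. N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Kl} S. Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{Ko} N. Koseki, \emph{On the Bogomolov--Gieseker inequality in positive characteristic}, Int. Math. Res. Not. IMRN (2023).

\bibitem{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem{La04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{La06} A. Langer, \emph{Moduli spaces and Castelnuovo--Mumford regularity of sheaves on surfaces}, Amer. J. Math. 128 (2006), 373--417.

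\bibitem{L07} M. Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. 138 (2007), 23--118.

\bibitem{L08} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. 144 (2008), 1--31.

\bibitem{L09} M. Lieblich, \emph{Compactified moduli of projective bundles}, Algebra Number Theory 3 (2009), 653--695; arXiv:0706.1311.

\bibitem{OG} K. G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996), 141--207.

\bibitem{SdJ} J. Starr and A. J. de Jong, \emph{Almost proper GIT-stacks and discriminant avoidance}, Doc. Math. 15 (2010), 957--972.

\end{thebibliography}

\end{document}
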